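\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\slot}{[\,]}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Finite energy foliations by local perturbation]{Stable finite energy foliations by small local perturbations, with an application to connected sums}
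\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every contact form on a closed $3$-manifold can be perturbed to a nondegenerate form, with the same kernel, which admits a stable finite energy foliation for every compatible complex structure. The perturbation can be made arbitrarily small in $W^{2,r}$ for any $r<\infty$, but in general not for $r=\infty$. It can be confined to any open set that meets all Reeb orbits and, for an Anosov flow, to any ball. In particular, the existence theorem of Fish and Siefring for contact connected sums needs neither a foliation to start from nor a generic choice of points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Throughout, $M$ is a closed $3$-manifold and $\lambda$ is a smooth contact form on $M$, with kernel $\xi$ and Reeb vector field $X_\lambda$. We write $\J(M,\lambda)$ for the contractible space of $d\lambda$-compatible complex structures on $\xi$. Each $J\in\J(M,\lambda)$ extends to a translation invariant almost complex structure $\tilde J$ on $\R\times M$ with $\tilde J\partial_a=X_\lambda$. When $\lambda$ is nondegenerate, the ends of a $\tilde J$-holomorphic curve of finite energy approach closed Reeb orbits, and its energy is the sum of the periods at the positive ends.

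Following \cite{FS}, a \emph{stable finite energy foliation} for $(M,\lambda,J)$ is a foliation $\F$ of $\R\times M$ by such curves with three properties:
\begin{enumerate}
\item the energies of the leaves have a finite supremum $E(\F)$;
\item each leaf other than an orbit cylinder has Fredholm index $1$ or $2$;
\item Siefring's intersection number $C_1*C_2$ \cite{Si} is zero for any two leaves, possibly equal, which are not orbit cylinders.
\end{enumerate}

Finite energy foliations were introduced by Hofer, Wysocki and Zehnder \cite{HWZ98,HWZ03}, who constructed them for all nondegenerate contact forms on the tight $3$-sphere. For specially chosen forms, Wendl \cite{We08} constructed foliations on overtwisted manifolds, and Abbas \cite{Ab} and Wendl \cite{We10b} did so on planar contact manifolds. There are also constructions for particular Hamiltonian systems, for instance \cite{dPS,LS}. For general Reeb flows one has Birkhoff sections, generically by \cite{CDHR,CM} and always by \cite{CE}. Those results do not give genus zero, which the leaves of a stable foliation must have.

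Our starting point is the main theorem of Fish and Siefring \cite[Theorem 1.1]{FS}. Suppose $\lambda$ is nondegenerate and $(M,\lambda,J)$ has a stable finite energy foliation. They prove that, for an open dense set of pairs $(p,q)$, the contact connected sum at $p$ and $q$ carries nondegenerate data with a stable finite energy foliation of the same energy. Their construction alters the data only near $p$ and $q$. We show that a local alteration can also create a foliation where there was none, and that the alteration can be very small.

Call a subset of a surface a \emph{dust} if it is compact, totally disconnected and of area zero. The empty set is a dust. For an open set $W\subset M$, let $\Lambda_W$ be the union of the Reeb orbits which never meet $W$. We call an open set $U$ \emph{admissible} for $\lambda$ if it contains the closure of an open set $W$ such that $\Lambda_W$ meets each closed transverse disk in a dust, and all closed orbits in $\Lambda_W$ are nondegenerate. There are two main examples.
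\begin{itemize}
\item For any $\lambda$, each open set which meets all orbits is admissible, since by compactness we can take $\Lambda_W=\emptyset$. This includes $M$ itself, and sets of arbitrarily small volume.
\item If the Reeb flow is Anosov, each open set which meets all components of $M$ is admissible (Lemma \ref{l:anosov}).
\end{itemize}

\begin{theorem}\label{t:main}
Let $\lambda$ be a contact form on a closed $3$-manifold $M$, let $U$ be admissible for $\lambda$, and let $1\le r<\infty$ and $\ep>0$. Then there is an $f\in C_c^\infty(U)$ with $\|f\|_{W^{2,r}}<\ep$ such that $e^f\lambda$ is nondegenerate, its Reeb flow has a Birkhoff section of genus zero, and $(M,e^f\lambda,J)$ admits a stable finite energy foliation for every $J\in\J(M,e^f\lambda)$.
\end{theorem}

By the Sobolev embedding theorem, $f$ can be made small in $C^{1,\alpha}$ for any $\alpha<1$. In particular, the Reeb vector field is moved by a uniformly small amount. For connected sums we obtain the following statement, whose first part contains \cite[Theorem 1.1]{FS}.

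\begin{corollary}\label{c:sum}
Let $\lambda$ be any contact form on $M$, let $p\neq q$ be any two points, and let $(M',\xi')$ be the contact connected sum at $p$ and $q$.
\begin{enumerate}
\item For each $r<\infty$, every contact form for $\xi'$ is a $W^{2,r}$-limit of nondegenerate contact forms $\lambda'$ for $\xi'$ such that $(M',\lambda',J')$ admits a stable finite energy foliation for every $J'\in\J(M',\lambda')$. Multiplying $\lambda'$ by a constant gives the foliation any prescribed positive energy.
\item If $\mathcal O$ is an admissible neighborhood of $\{p,q\}$, there is such a form $\lambda'$ which equals $\lambda$ outside $\mathcal O$. When the flow of $\lambda$ is Anosov and $M'$ is connected, $\mathcal O$ can be arbitrarily small.
\end{enumerate}
\end{corollary}

The range of exponents in Theorem \ref{t:main} is optimal. The reason is a simple parity obstruction; that some contact forms have no stable foliation was already noted in \cite[Section 1.3]{We08}.

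\begin{proposition}\label{p:sharp}
Let $\lambda$ be the contact form of the geodesic flow of a closed oriented hyperbolic surface. No nondegenerate contact form sufficiently $C^2$-close to $\lambda$ admits a stable finite energy foliation, for any $J$. Thus Theorem \ref{t:main} is false for $r=\infty$, even with $U=M$.
\end{proposition}

For this $\lambda$ the hypothesis of Fish and Siefring fails for every $J$. Nevertheless, a connected sum performed in an arbitrarily small neighborhood of any two points can be given a stable finite energy foliation.

We sketch the proof of Theorem \ref{t:main}. Most of it concerns flows rather than curves. Cut a volume preserving flow along a transverse disk, and reglue it by an area preserving map $g$. We prove that the maps $g$ for which the new flow has a suitable section of genus zero form either an empty set or a dense set. It is enough to compare two maps which differ by a twist of an annulus. We place many small rectangles of closed orbits across the annulus. Once two orbits are removed from each rectangle, the twist becomes equivalent to a much slower one, in which points are held up each time they enter a rectangle. We use this equivalence twice, once for each of the two flows being compared. The resulting local statement lets us carry sections of genus zero along any path of nowhere vanishing exact $2$-forms. Theorems of Etnyre and McDuff provide such a path from a flow with a planar open book to the given Reeb flow. Finally, we make one page holomorphic and show that its moduli space fills out a foliation.

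Comparing flows in the complement of closed orbits goes back to Fried \cite{Fr}. The closest relatives of our Lemma \ref{l:exchange} are the constructions of Dehornoy and Shannon \cite{DS}, and Tsang's theorem \cite{Ts} that horizontal Goodman surgery on a transitive pseudo-Anosov flow gives an almost equivalent flow. The passage from one holomorphic page to a foliation follows the method of \cite{HWZ98,HSW}.

\begin{remark}
Two features of the construction in \cite{FS} are not recovered here. It preserves the energy without rescaling, whereas we have no energy bound for the foliation in Theorem \ref{t:main}. It is also local with no admissibility assumption. We do not know whether a stable finite energy foliation can be created by altering an arbitrary nondegenerate form in an arbitrary ball. A section of the kind we construct cannot always be created in this way; see Remark \ref{r:torus}.
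\end{remark}

\subsection{Outline of the paper}
Section \ref{s:background} states the results we quote and introduces planar flows. Section \ref{s:disk} sets up perturbations along a transverse disk, and Section \ref{s:twist} contains the main construction. In Section \ref{s:reeb} we apply it to Reeb flows. The statements above are proved in Section \ref{s:proof}. The proofs of two elementary lemmas are postponed to Appendix \ref{a:details}.

In proving Theorem \ref{t:main} we may assume that $M$ is connected and that $r>3$, so that $W^{2,r}\subset C^1$. We orient $M$ by $\lambda\wedge d\lambda$.

\section{Background on pseudoholomorphic curves and flows}\label{s:background}

\subsection{Pseudoholomorphic curves}
In this subsection $\lambda$ is nondegenerate. A connected finite energy curve is \emph{nicely embedded} if its projection to $M$ is an embedding. Consider a puncture of sign $\pm$, with asymptotic winding number $w$, at an orbit of Conley--Zehnder index $\mu$ in the same trivialization. It has \emph{extremal winding} if $\pm w=\lfloor\pm\mu/2\rfloor$. The index and the product $*$ depend only on relative homotopy classes. We use the following facts.

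\begin{itemize}
\item[(C1)] A nicely embedded curve $C$ of genus zero, with extremal winding and odd Conley--Zehnder index at every puncture, has $C*C=0$ and $\ind(C)=2$ \cite[Corollary 3.14 and Theorem 3.12]{FS}.

\item[(C2)] A simple curve $C$ with $C*C=0$ and $\ind(C)=2$ is nicely embedded and Fredholm regular, and has extremal winding at every puncture. Its projection misses its asymptotic orbits. The projections of the simple curves relatively homotopic to $C$ fill an open subset of $M$ \cite[Theorem 4.2 and Corollary 4.8]{FS}.

\item[(C3)] Let $J_k\to J$, and let $C_k$ be nicely embedded $\tilde J_k$-holomorphic curves of fixed topological type and bounded energy. A subsequence converges, modulo translation, to a stable building \cite{BEHWZ}. By \cite[Theorem 1]{We10a}, this building has no nodes, its components are orbit cylinders or nicely embedded, and any breaking orbit lying between two nontrivial components is even. So either the limit is one nicely embedded curve, or it has an even breaking orbit.

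\item[(C4)] Let $L$ be a finite union of closed orbits. Suppose a family of simple curves of index $2$, with bounded energy and with all products $*$ equal to zero, has projections whose union is $M\setminus L$. Then their translates and the cylinders over $L$ form a stable finite energy foliation \cite[Corollary 4.5]{FS}.
\end{itemize}

\subsection{Planar flows}
By a \emph{flow} we mean a nowhere vanishing smooth vector field, up to multiplication by positive functions. A $1$-form $\mu$ is \emph{Hamiltonian} if $d\mu$ vanishes nowhere. Its flow is defined by $i_X\mathrm{vol}=d\mu$. This flow preserves volume, and its holonomy preserves the area form $d\mu$ on transverse surfaces. For a contact form it is the Reeb flow.

A closed orbit is \emph{round} if the germ of its return map is smoothly conjugate to a rotation, possibly the identity. It then has tubular coordinates $(t,z)$, with $z=|z|e^{2\pi i\phi}$ and $t,\phi\in\R/\Z$, in which the flow is $\partial_t+\alpha\partial_\phi$ for a constant $\alpha$.

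\begin{definition}
A flow $X$ is \emph{planar} if there are a finite union $L$ of round orbits, called the \emph{binding}, and a smooth map $\theta:M\setminus L\to\R/\Z$ with $d\theta(X)>0$ whose level sets have genus zero. A Hamiltonian form is planar if its flow is.
\end{definition}

\begin{lemma}\label{l:normal}
Let $L$ be a finite union of round orbits, with chosen tubular coordinates, and let $\theta:M\setminus L\to\R/\Z$ satisfy $d\theta(X)>0$.
\begin{enumerate}
\item Whether the level sets of $\theta$ have genus zero depends only on $L$ and the homotopy class of $\theta$, and not on $X$.
\item After a homotopy near $L$ which preserves $d\theta(X)>0$, we have near each component
\begin{equation}\label{e:normal}
\theta=kt+m\phi,\qquad k,m\in\Z,\qquad k+m\alpha>0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The level sets are transverse to the invariant tori $|z|=\mathrm{const}$. Hence $\theta$ fibers the complement of small open invariant tubes around $L$, and a level set consists of a compact fiber $F$ with half-open annuli attached. The surface $F$ has genus zero exactly when $H_1(\partial F)\to H_1(F)$ is onto. Equivalently, the first homology of the covering of $M\setminus L$ induced by $\theta$ from $\R\to\R/\Z$ is generated by loops lying over a tubular neighborhood of $L$. This proves (1).

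For (2), write $\theta=kt+m\phi+h$ with $h$ real valued on the punctured tube. Averaging $d\theta(X)$ over an invariant torus gives $k+m\alpha>0$. Replace $h$ by $\chi(|z|)h$, where the cutoff $\chi$ vanishes near $0$. The new derivative along $X$ is $(1-\chi)(k+m\alpha)+\chi\,d\theta(X)>0$.
\end{proof}

If $m=0$, then $\theta$ extends over the component in question, and we drop that component from $L$. We can also divide $\theta$ by an integer so that its level sets become connected. We call $(L,\theta)$ \emph{normalized} when \eqref{e:normal} holds and both of these things have been done. The closure of a level set is then a Birkhoff section of genus zero. Its boundary components may cover their orbits several times, and in either direction.

\begin{lemma}\label{l:model}
Every contact form $\lambda$ is joined to a planar form by a path of Hamiltonian forms.
\end{lemma}

\begin{proof}
A full Lutz twist gives an overtwisted contact structure homotopic to $\xi$ as an oriented plane field. By Etnyre \cite{Et}, it is supported by an open book with pages of genus zero. Up to isotopy it is defined by the Thurston--Winkelnkemper form $\lambda_0$ of this open book; see \cite{Ge}. The Reeb field of $\lambda_0$ is transverse to the pages, and we may take $\lambda_0=(2-|z|^2)\,dt+|z|^2d\phi$ near the binding. So $\lambda_0$ is planar.

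By McDuff's $h$-principle \cite{Mc} (see also \cite[Section 2.6]{CV}), two cohomologous nowhere vanishing closed $2$-forms on $M$ are homotopic through such forms, within their cohomology class, whenever their oriented kernels are homotopic. Apply this to $d\lambda_0$ and $d\lambda$, and choose primitives.
\end{proof}

\section{Perturbations along a transverse disk}\label{s:disk}

Let $X$ be the flow of a Hamiltonian form $\mu$, and let $D$ be a closed embedded disk transverse to $X$, with the area form $d\mu$. All diffeomorphisms of $D$ considered below have compact support in $\Int D$. Any such $g$ is the end of a compactly supported isotopy $g_t$ \cite{Sm59}, which we take to be stationary near $t=0,1$. Choose a thin flow box $D\times[0,1]$, and replace the orbits in it by the curves $t\mapsto(g_t(x),t)$. We say that the new flow $X_g$ is obtained by \emph{inserting} $g$. Up to a diffeomorphism supported in the box it depends only on $g$. Put
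\[
\PP=\{g\mid X_g\text{ is planar}\}.
\]
Inserting $ba$ is the same as inserting $a$ and then, further along the flow, inserting $b$. We write $X_{b\slot a}$ for this flow together with the copy of $D$ between the two boxes, and call that copy the \emph{slot}.

Let $G$ be the group of area preserving diffeomorphisms of $D$. By \cite{Sm59} and Moser's argument, each $g\in G$ is generated by a Hamiltonian $H\in C_c^\infty(\Int D\times(0,1))$. In Darboux coordinates, our convention is that $H$ generates $H_y\partial_x-H_x\partial_y$. Then $X_g$ is the flow of the Hamiltonian form $\mu+H\,dt$. For a compact set $K\subset D$, let $G_K$ be the subgroup generated by Hamiltonians vanishing near $K\times[0,1]$. Note that $gG_Kg^{-1}=G_{g(K)}$.

Let $\|g\|$ be the infimum of $\|H\|_{W^{2,r}(D\times[0,1])}$ over all $H$ generating $g$. Reversing, concatenating and conjugating isotopies gives
\[
\|g^{-1}\|=\|g\|,\qquad \|gh\|\le C(\|g\|+\|h\|),\qquad \|hgh^{-1}\|\le C_h\|g\|.
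\]
Hence the sets $\{\|g\|<\ep\}$ are a neighborhood basis at $1$ for a group topology on $G$, and we use this topology from now on. We shall often use that a $C^2$-bounded family of Hamiltonians tends to zero in $W^{2,r}$ if the areas of the supports tend to zero.

\begin{lemma}\label{l:realize}
Suppose $D$ lies in an open set $W$, and $g_n\to1$ in $G$. For large $n$, the flow $X_{g_n}$ is diffeomorphic to the flow of $\mu+\gamma_n$, where $\gamma_n$ has compact support in $W$ and $\gamma_n\to0$ in $W^{2,r}$. If $\mu$ is a contact form, we can take $\gamma_n$ to be a function times $\mu$.
\end{lemma}

\begin{proof}
Take the box inside $W$, and let $\gamma_n=H_n\,dt$. In the contact case use the Reeb time as the coordinate $t$, rescaling $H_n$ accordingly. Then $\mu=dt+\eta$ with $\eta$ a $1$-form on $D$. Let $\psi^a$ be the local flow of the vector field $V$ with $i_Vd\eta=\eta$. Put $F_n=\log(1+H_n)$ and $\Theta_n(x,t)=(\psi^{-F_n(x,t)}(x),t)$. Since $(\psi^a)^*\eta=e^a\eta$ and $\eta(V)=0$,
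\[
\Theta_n^*\mu=dt+e^{-F_n}\eta=e^{-F_n}(\mu+H_n\,dt).
\]
The maps $\Theta_n$ tend to the identity in $W^{2,r}\subset C^1$, so they are diffeomorphisms for large $n$. By the chain rule, $f_n=F_n\circ\Theta_n^{-1}$ tends to zero in $W^{2,r}$. Finally $\mu+H_n\,dt=\Theta_n^*(e^{f_n}\mu)$.
\end{proof}

The next lemma supplies small elements of $G$. It is proved in Appendix \ref{a:small}.

\begin{lemma}\label{l:small}
Let $\UU$ be a neighborhood of $1$ in $G$.
\begin{enumerate}
\item Each point of $\Int D$ lies in arbitrarily small open disks $B$ with the following property. Every area preserving germ taking a point of $B$ to a point of $B$ is the germ of an element of $\UU$ supported in $B$.
\item Let $S\subset\Int D$ be a finite disjoint union of compact arcs and circles, contained in $\{y=0\}$ for Darboux coordinates $(x,y)$ near $S$. There is an $\ell>0$ with the following property. Let $F_\delta$ be a $C^\infty$-bounded family of functions supported in a fixed compact subset of $S\times\R$. Suppose their Hamiltonian flows change $x$ by at most $\ell$ for times in $[0,1]$. Then the time-one map of $\delta F_\delta(x,y/\delta)$ lies in $\UU$ for all small $\delta>0$.
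\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:closing}
Let $Q\subset\Int D$ be finite, let $Z\subset D$ have area zero, and let $\UU$ be a neighborhood of $1$. There are $a,b\in\UU$, supported in arbitrarily small disjoint disks about the points of $Q$, with the following properties.
\begin{itemize}
\item The points of $Q$, viewed in the slot of $X_{b\slot a}$, lie on distinct closed orbits whose return germs are the identity.
\item All other points where these orbits meet the slot, and all points where they leave the box of $b$, lie outside $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the points one at a time, arranging that each closed orbit meets $Q$ only once. Let $a,b$ be the maps built so far, and let $q$ be the next point. Take a disk $B\ni q$ as in Lemma \ref{l:small}(1), whose closure misses the earlier disks, the earlier orbits and the rest of $Q$.

By Poincar\'e recurrence for $X_{b\slot a}$, there is a point $x\in B$ in the slot whose orbit returns to $B$, and meets the slot only outside the null set $Z\cup b^{-1}(Z)\cup Q$. Let $\pi$ be the holonomy germ from $x$ to its first return to $B$. Choose small $a_q,b_q\in G$ supported in $B$, with $b_q(q)=x$ and $a_q\pi b_q=\mathrm{id}$ near $q$. The intermediate points of the orbit lie outside $B$, so they are unaffected by $a_q$ and $b_q$. Replace $a$ by $a_qa$ and $b$ by $bb_q$.
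\end{proof}

Let $A=\R/\Z\times[0,w]$, with coordinates $(s,y)$ and area form $ds\wedge dy$, be embedded in $\Int D$ by an area preserving map. For $\rho\in C_c^\infty((0,w))$ put $\tau_\rho(s,y)=(s+\rho(y),y)$, and extend by the identity. We call $\tau_\rho$ a \emph{twist} if $\rho\geq0$. The coordinate change $(s,y)\mapsto(-s,w-y)$ shows that the inverse of a twist is a twist.

\begin{lemma}\label{l:generate}
Every element of $G$ is a product of twists.
\end{lemma}

\begin{proof}
The products of twists form a nonabelian normal subgroup. Its commutator subgroup is a nontrivial normal subgroup of the kernel of the Calabi homomorphism $G\to\R$. That kernel is simple by Banyaga's theorem \cite{Ba}, so it consists of products of twists. A nontrivial twist $\tau_\rho$ has a Hamiltonian of one sign. Hence the maps $\tau_{c\rho}$, $c\in\R$, realize all values of the Calabi homomorphism.
\end{proof}

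\begin{lemma}\label{l:dust}
Let $K\subset D$ be a dust, and let $\Gamma\subset\Int D$ be compact and nowhere dense. There is a $\kappa_0\in G$ with $\kappa_0(K)\cap\Gamma=\emptyset$, supported in finitely many disjoint, arbitrarily small disks, each of which meets both $K$ and $\Gamma$.
\end{lemma}

\begin{proof}
A compact totally disconnected subset of the plane is covered by the interiors of finitely many disjoint closed disks of arbitrarily small diameter \cite[Chapter 13]{Mo}. Let $B$ be a disk of such a cover which meets both $K$ and $\Gamma$. Since $K$ has area zero, a much finer cover of $K\cap B$ has arbitrarily small total area. Its disks can therefore be moved into $B\setminus\Gamma$ by an area preserving diffeomorphism supported in $\Int B$.
\end{proof}

\section{The twisting construction}\label{s:twist}

We keep the notation of Section \ref{s:disk}. The goal of this section is the following theorem.

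\begin{theorem}\label{t:disk}
If $\PP\cap G$ is nonempty, then it is dense in $G$, and it meets $G_K$ for every dust $K\subset D$.
\end{theorem}

\subsection{Slowing down a twist}
A \emph{grid} in the annulus $A$ is a product $\Sigma\times\Upsilon$, where $\Sigma\subset\R/\Z$ and $\Upsilon\subset(0,w)$ are finite disjoint unions of closed intervals. It is \emph{periodic} if the orbits through its rectangles $T$ form pairwise disjoint embedded solid tori $T\times\R/\Z$, on which the flow is $\partial_t$, with $T=T\times\{0\}$.

\begin{lemma}\label{l:exchange}
Let $\Sigma\times\Upsilon$ be a periodic grid, and let $\nu(s)$ and $\rho(y)$ be smooth functions supported in $\Int\Sigma$ and $\Int\Upsilon$. Assume that $1+\rho\nu>0$, that the integral of $\nu$ over each component of $\Sigma$ is an integer, and that the solid tori meet $\R/\Z\times\supp\rho\subset D$ only in the grid. Let $h$ be the time-one map of
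\begin{equation}\label{e:V}
V=\frac{\rho(y)}{1+\rho(y)\nu(s)}\,\partial_s,
\end{equation}
and let $\varphi$ be a diffeomorphism supported in the interior of the grid. Then $\tau_\rho\in\PP$ if and only if $\varphi h\varphi^{-1}\in\PP$. The two bindings can be taken to agree outside the solid tori.
\end{lemma}

\begin{proof}
Parametrize the flow box as $D\times[0,\frac12]$, and choose the coordinate $t$ on each solid torus to agree with this parameter over its rectangle. Let $\beta:\R\to\R$ be nondecreasing, with $\beta(t+1)=\beta(t)+1$ and $\beta'$ supported in $(0,\frac12)+\Z$. In the box we may take
\[
X_{\tau_\rho}=\partial_t+\beta'\rho\,\partial_s,\qquad X_h=\partial_t+\beta'V.
\]
By the last assumption, these formulas hold throughout each solid torus. The two flows agree outside the solid tori and near their boundaries. The map $\varphi\times\mathrm{id}$ of the solid tori carries $X_h$ to $X_{\varphi h\varphi^{-1}}$, so we may assume $\varphi=\mathrm{id}$.

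Fix a rectangle $T$. In its solid torus both flows are tangent to the annuli $y=\mathrm{const}$. On these annuli they are the kernels of the closed forms
\[
\gamma=ds-\rho\,d\beta\qquad\text{and}\qquad\gamma_1=(1+\rho\nu)\,ds-\rho\,d\beta .
\]
Let $N(s)$ be the primitive of $\nu$ vanishing on the left side of $T$. It is an integer on the right side. Choose two interior points of $T$, one above and one below the part of $T$ where $y\in\supp\rho$. On the complement of these points there is a smooth $\R/\Z$-valued function $\hat N$ which vanishes near $\partial T$ and equals $N(s)$ modulo $1$ for $y\in\supp\rho$. Put
\[
\Psi(s,y,t)=(s,y,t-\hat N(s,y)).
\]
This is a diffeomorphism of the solid torus minus two closed orbits, and it is the identity near the boundary. Where $\rho=0$ both flows are $\partial_t$, which $\Psi$ preserves. On the remaining annuli,
\[
\gamma_0:=\Psi^*\gamma=ds-\rho\,d\big(\beta(t-N)\big),\qquad
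\gamma_1-\gamma_0=\rho\,dF,
\]
where $F=N-\beta(t)+\beta(t-N)$. The function $F$ vanishes wherever $N\in\Z$, in particular near the boundary of the annulus.

We claim that $\gamma_u=(1-u)\gamma_0+u\gamma_1$ has no zeros for $u\in[0,1]$. Its coefficients of $dt$ and $ds$ are
\[
-\rho\,\big(u\beta'(t)+(1-u)\beta'(t-N)\big)\qquad\text{and}\qquad 1+u\rho\nu+(1-u)\rho\nu\beta'(t-N).
\]
If the first vanishes then so does $(1-u)\rho\beta'(t-N)$, because $\beta'\ge0$. The second is then $1+u\rho\nu>0$, which proves the claim.

On each annulus let $W_u$ be the multiple of the Euclidean dual of $\gamma_u$ for which $\gamma_u(W_u)=-\rho F$. These vector fields depend smoothly on $y$. They vanish near the boundary of the solid torus and near the two removed orbits. Their flow satisfies $\Phi_u^*\gamma_u=\gamma_0$ on each annulus. Thus $\Phi_1\Psi^{-1}$ carries $X_{\tau_\rho}$ to $X_h$.

Doing this for every rectangle, we find that the two flows are diffeomorphic in the complement of a finite union $L_0$ of closed orbits. For both flows, the orbits of $L_0$ have identity return germs and so are round. Given $(L,\theta)$ for one flow, add $L_0$ to $L$ and transport by the diffeomorphism. The new level sets are diffeomorphic to open subsets of the old ones, so they have genus zero.
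\end{proof}

We will use this lemma together with the following observation. Suppose $\Sigma$ consists of $n$ equal, equally spaced arcs, and $\nu$ has one sign and integral $\pm1$ on each arc. At a height where $\rho\ne0$ and $\rho\nu\ge0$, the time needed for $V$ to cross an arc is $\int(|\rho|^{-1}+|\nu|)\,ds>1$. Therefore
\begin{equation}\label{e:slow}
\text{at heights where $\rho\nu\ge0$, the flow of $V$ changes $s$ by at most $2/n$ in time one,}
\end{equation}
however large $\rho$ may be.

\subsection{Persistence of planarity}
For the next two statements suppose that $X$ itself is planar, with $(L,\theta)$ normalized. Let $P=L\cap D$, which is a finite set. The \emph{tracks} of an isotopy $e_u$ are the paths $u\mapsto e_u(x)$.

\begin{lemma}\label{l:robust}
Let $C>0$, and let $\UU$ be a neighborhood of $1$. There is a $c\in\UU$, supported in arbitrarily small disks about the points of $P\cap A$ and equal to the identity near $P$, and there is an $\ep_0>0$, with the following property. Let $e_u$ be an isotopy with $e_0=\mathrm{id}$ and compact support in $A\setminus P$, not necessarily area preserving. Suppose all its tracks in $D\setminus P$ have diameter less than $\ep_0$ and satisfy $|\int d\theta|\le C$. Then $ce_1\in\PP$.
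\end{lemma}

\begin{proof}
By \eqref{e:normal}, $\theta$ increases by at least some $\Delta>0$ along each segment $\{x\}\times[0,1]$ of the box with $x\notin P$. Since $m\neq0$, it is also strictly monotone along small circles about each $p\in P\cap A$, taken in Darboux coordinates. Indeed, the derivative of $\phi$ with respect to the polar angle is bounded away from zero, while that of the tubular coordinate $t$ tends to zero with the radius.

Fix an integer $n_0>C$ and a cutoff $\chi\geq0$ which is $1$ on $[0,2]$ and supported in $[0,3)$. For small $d$, let $c_u$ rotate the circle of radius $\varrho$ about each such $p$ by $un_0\chi(\varrho/d)$ turns, in the direction of increasing $\theta$. The Hamiltonians of these isotopies are $C^2$-bounded as $d\to0$. So $c=c_1$ lies in $\UU$ for small $d$, and it is the identity near $P$. Choose $\ep_0<d$ such that $|\int d\theta|<\Delta$ on every path in $A$ of diameter less than $\ep_0$ which stays at distance at least $d$ from $P\cap A$.

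Insert $ce_1$ using the isotopy $e_u$ followed by $c_ue_1$. Then $L$ is still a union of round orbits. The integral of $d\theta$ along any other orbit segment in the box is a sum of three terms: the integral over a track of $e_u$, the integral over a track of $c_u$, and a vertical term which is at least $\Delta$. The second term is nonnegative. If the first track comes within $d$ of $P\cap A$, the second term is at least $n_0>C$. Otherwise the first term is greater than $-\Delta$. In both cases the sum is positive.

On each such segment, replace the derivative of $\theta$ by a positive function with the same integral, making no change near the boundary of the box. This can be done smoothly near each segment, and the conditions are convex, so a partition of unity on $D\setminus P$ does it globally. We obtain a map homotopic to $\theta$ which increases along the new flow. Lemma \ref{l:normal}(1) completes the proof.
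\end{proof}

\subsection{Inserting a twist}

\begin{proposition}\label{p:twist}
Let $X$ be planar, and let $\tau=\tau_\rho$ be a twist.
\begin{enumerate}
\item The map $\tau$ lies in the closure of $\PP\cap G$.
\item Let $K$ be a dust, and let $K'\subset D\setminus P$ be a compact set of area zero containing $K\cup\tau(K)$. Then there is a $g\in\tau G_K$ such that $X_g$ is planar, with a binding that leaves the box only at points outside $K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1). Fix a symmetric neighborhood $\UU$ of $1$, and a closed interval $I\subset(0,w)$ with $\supp\rho\subset\Int I$. We will construct one periodic grid for a perturbation of $X$, and a second for the same perturbation of $X_\tau$. The order of the choices matters.

\smallskip
\emph{Step 1: the allowed errors.}
Near each $p\in P\cap A$, the map $\theta|_D$ differs by a bounded real function from an integer multiple of the polar angle, measured in turns in the coordinates $(s,y)$. Hence there is a $C_0$ such that $|\int d\theta|\le C_0$ on every path contained in a sufficiently small convex subset of $A\setminus P$. Take $c$ and $\ep_0$ from Lemma \ref{l:robust} with $C=3C_0+1$. Decrease $\ep_0$ so that the bound $C_0$ applies to convex sets of diameter less than $\ep_0$.

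Call a map \emph{negligible} if it is supported in finitely many disjoint disks in $A\setminus P$, each of diameter less than $\ep_0/10$, on each of which $\theta$ varies by less than $1/10$. Such a map is isotopic to the identity within those disks.

\smallskip
\emph{Step 2: closed orbits without the twist.}
Choose $n_1>20/\ep_0$ equally spaced points $s_i\in\R/\Z$ so that $S_1=\bigcup_i\{s_i\}\times I$ misses $P$. Let $\ell_1<\ep_0/20$ be as in Lemma \ref{l:small}(2) for $S_1$. Subdivide $I$ into intervals shorter than $\ell_1$. This cuts $S_1$ into \emph{edges}. Let $Q_1$ consist of one interior point of each edge.

Apply Lemma \ref{l:closing} to $X_{c\slot}$, with $Q=Q_1$ and $Z=S_1$. We get negligible maps $a,b\in\UU$, and closed orbits of $X_{cb\slot a}$ through $Q_1$. Let $Q_1^*$ be the finite set in which these orbits meet the slot. Then $Q_1^*\cap S_1=Q_1$.

Let $Y\subset I$ consist of the subdivision points, including the endpoints of $I$, and the heights of the points of $P\cup(Q_1^*\setminus Q_1)$ which lie in $\R/\Z\times I$. Put $S_2=\R/\Z\times Y$.

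\smallskip
\emph{Step 3: closed orbits with the twist.}
Let $\ell_2$ be as in Lemma \ref{l:small}(2) for $S_2$. Let $Q_2\subset S_2$ be the product of $n_2>2/\ell_2$ equally spaced points with $Y$. After a rotation of these points, $Q_2\cup\tau(Q_2)$ misses $S_1\cup P\cup Q_1^*$.

Apply Lemma \ref{l:closing} to $X_{cb\tau\slot a}$, with $Q=Q_2$ and
\[
Z=\Gamma:=S_1\cup\tau^{-1}(S_1)\cup S_2.
\]
Call the resulting maps $a'$ and $b''$, and put $b'=\tau b''\tau^{-1}$. We can arrange that $a'$ and $b'$ are negligible, lie in $\UU$, and are supported away from $Q_1^*$. Put
\[
a_1=a'a,\qquad b_1=cbb'.
\]
The closed orbits of Step 2 persist in $X_{b_1\slot a_1}$, with identity return germs. The new ones are closed orbits of $X_{b_1\tau\slot a_1}$.

\smallskip
\emph{Step 4: removing the twist near the heights $Y$.}
A sufficiently small grid $\Sigma_2\times\Upsilon_2$ centered on $Q_2$ is periodic for $X_{b_1\tau\slot a_1}$. We take it so small that its solid tori miss $S_1\cup\tau^{-1}(S_1)$ in the slot, and meet $\R/\Z\times\Upsilon_2$ only in the grid. Choose $\nu_2\le0$, supported in $\Int\Sigma_2$, with integral $-1$ on each arc.

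Let $\chi_1:\R\to[0,1]$ equal $1$ near $0$ and have support in $(-1,1)$. Let $\chi_2\ge0$ have compact support in $(1,\infty)$ and integral $1$. For small $\delta$, define $\rho_2$ near each $y_0\in Y$ by
\[
\rho_2(y_0+\delta v)=-\rho(y_0+\delta v)\chi_1(v)+\chi_2(v)\int_\R\rho(y_0+\delta v')\chi_1(v')\,dv',
\]
and let it be zero elsewhere. We choose $\max\chi_2$ so small, independently of $\delta$, that $\rho_2\le1/(2\max|\nu_2|)$. Then $1+\rho_2\nu_2\ge\frac12$, and $\rho_2$ has a primitive $R$ supported within $O(\delta)$ of $Y$. Moreover
\[
\rho_1:=\rho+\rho_2
\]
is nonnegative and has compact support in $I\setminus Y$.

Let $V_2$ be the vector field \eqref{e:V} for $\rho_2$ and $\nu_2$. The map
\[
\varphi(s,y)=(s,\,y+R(y)\nu_2(s))
\]
is a diffeomorphism supported in the interior of the grid. It pulls $ds\wedge dy$ back to $(1+\rho_2\nu_2)\,ds\wedge dy$, whose contraction with $V_2$ is $dR$. So $\varphi_*V_2$ is the Hamiltonian vector field of $R\circ\varphi^{-1}$. Let $h_2\in G$ be its time-one map.

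Near $y_0$ this Hamiltonian has the form $\delta F_\delta(s,(y-y_0)/\delta)$. The family $F_\delta$ is $C^\infty$-bounded with fixed compact support, because $1+\rho_2\nu_2\ge\frac12$. The flow of $V_2$ changes $s$ by at most $2/n_2<\ell_2$ in time one. Where $\rho_2\le0$ this is \eqref{e:slow}, and elsewhere $|V_2|\le2\rho_2\le1/\max|\nu_2|\le1/n_2$. Since $\varphi$ preserves $s$, Lemma \ref{l:small}(2) applies. We fix $\delta$ so small that $h_2\in\UU$.

\smallskip
\emph{Step 5: stretching the orbits of Step 2 into a grid.}
Small disks $B_q$ about the points $q\in Q_1$ sweep out disjoint solid tori of closed orbits of $X_{b_1\slot a_1}$. By the definition of $Y$, we can choose the disks so that all other intersections of these tori with the slot miss both $S_1$ and $\R/\Z\times\supp\rho_1$. Let $\Upsilon_1$ consist of one closed interval in the interior of each interval of the subdivision, with $\supp\rho_1\subset\Int\Upsilon_1$.

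On each edge choose a vector field $v(y)\partial_y$, supported in the interior of the edge, whose time-one map sends the part of the edge over $\Upsilon_1$ into the interior of the corresponding $B_q$. Extend it using the Hamiltonian
\[
-\delta'\zeta\big((s-s_i)/\delta'\big)\,v(y),
\]
where $\zeta$ has compact support and $\zeta(x)=x$ near $0$. Let $\kappa$ be the time-one map of the sum of these Hamiltonians. Each track stays in a thin rectangle about one edge. By Lemma \ref{l:small}(2), $\kappa\in\UU$ for small $\delta'$. We also take $\delta'$ so small that these rectangles have diameter less than $\ep_0/10$ and miss the following compact sets, all of which are disjoint from $S_1$:
\begin{itemize}
\item the set $P$;
\item the other intersections of the slot with the solid tori through the $B_q$;
\item the intersections of the slot with the solid tori of Step 4, and their images under $\tau$.
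\end{itemize}

Let $\Sigma_1$ consist of equal arcs centered at the $s_i$, so short that $\kappa$ maps each rectangle of $\Sigma_1\times\Upsilon_1$ into its disk $B_q$. Choose $\nu_1\geq0$, supported in $\Int\Sigma_1$, with integral $1$ on each arc. The hypotheses of Lemma \ref{l:exchange} now hold in two situations:
\begin{align}
&\text{for }X_{b_1\kappa\slot\kappa^{-1}a_1}\text{ with }\Sigma_1\times\Upsilon_1,\ \rho_1,\ \nu_1;\label{e:first}\\
&\text{for }X_{b_1\kappa\tau\slot\kappa^{-1}a_1}\text{ with }\Sigma_2\times\Upsilon_2,\ \rho_2,\ \nu_2.\label{e:second}
\end{align}
In \eqref{e:first}, the maps $\kappa^{\pm1}$ only change the coordinates on the slot. In \eqref{e:second}, they are the identity wherever the solid tori pass through them.

\smallskip
\emph{Step 6: conclusion.}
Let $h_1$ be the time-one map of \eqref{e:V} for $\rho_1$ and $\nu_1$. By \eqref{e:slow}, its nonconstant tracks are horizontal segments shorter than $\ep_0/10$. They lie in $\R/\Z\times\supp\rho_1$, which misses $P$. The map $bb'\kappa h_1\kappa^{-1}a'a$ therefore has four negligible factors, and three factors whose tracks lie in convex subsets of $A\setminus P$ of diameter less than $\ep_0/10$. Concatenating their isotopies and applying Lemma \ref{l:robust}, we get
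\[
b_1\kappa\,h_1\,\kappa^{-1}a_1\in\PP.
\]
By Lemma \ref{l:exchange} and \eqref{e:first}, we may replace $h_1$ here by $\tau_{\rho_1}=\tau\tau_{\rho_2}$. By the same lemma and \eqref{e:second}, we may then replace $\tau_{\rho_2}$ by $h_2$. Thus
\[
g:=b_1\kappa\,\tau h_2\,\kappa^{-1}a_1\in\PP.
\]
This map lies in $\UU^4\tau\,\UU^4\subset G$. Since $\UU$ was arbitrary, (1) follows.

\smallskip
\emph{Proof of (2).}
We repeat the construction with three additions. The result is no longer required to be close to $\tau$.

First, we choose $c$ to be supported in disks which miss $K'$. By Fubini's theorem we can choose $S_1$ and $Q_1$ with $Q_1\cap K'=\emptyset$. In Step 2 we add $K'$ to $Z$, and take $a$ and $b$ supported in disks which miss $K'$. Then $Q_1^*\cap K'=\emptyset$ and $a,b,c\in G_{K'}$.

Second, at the end of Step 2, when $\Gamma$ is already determined, we take $\kappa_0$ from Lemma \ref{l:dust} with $\kappa_0(K)\cap\Gamma=\emptyset$. The maps $\kappa_0$ and $\tau\kappa_0^{-1}\tau^{-1}$ are supported arbitrarily close to $K'$, so we can make them negligible and supported away from $Q_1^*$. We carry out Steps 3--6 with $\kappa_0a$ in place of $a$, and $b\tau\kappa_0^{-1}\tau^{-1}$ in place of $b$. The orbits of Step 2 are unaffected, and the estimates of Step 6 leave room for two more negligible factors. The resulting element of $\PP$ is
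\[
g=cb\,\tau\,\kappa_0^{-1}\big[\,b''\,(\tau^{-1}\kappa\tau)\,h_2\,\kappa^{-1}a'\,\big]\kappa_0\,a.
\]
The factors in brackets are chosen after $\kappa_0$, and have Hamiltonians supported as close to $\Gamma$ as we wish. So we may assume that they lie in $G_{\kappa_0(K)}$. As $cb\in G_{\tau(K)}$ and $a\in G_K$, we obtain $g\in\tau G_K$.

Third, in both applications of Lemma \ref{l:closing} we add to $Z$ the preimage of $K'$ under the maps already inserted after the slot. Both families of closed orbits then leave the whole box outside $K'$, and so do their solid tori if they are thin enough. Outside the box, the binding of $X_g$ is contained in the union of $L$ and these solid tori, by the last sentence of Lemma \ref{l:exchange}. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disk}]
Let $g_0\in\PP\cap G$. Applying Proposition \ref{p:twist}(1) to $X_{g_0}$ shows that $\tau g_0\in\overline{\PP\cap G}$ for every twist $\tau$. So $\overline{\PP\cap G}$ is invariant under left multiplication by twists. By Lemma \ref{l:generate} it is all of $G$.

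Now let $K$ be a dust. Let $P_-$ and $P_+=g_0(P_-)$ be the sets where the binding of $X_{g_0}$ enters and leaves the box. After shrinking $D$ slightly, they lie in $\Int D$. We first arrange that they miss $K$. Let $\pi$ be the holonomy along the binding outside the box, from a neighborhood of $P_+$ to a neighborhood of $P_-$. If $e\in G$ is supported near $P_+$ and $e'=\pi e\pi^{-1}$, then sliding $e$ along the binding identifies $X_{g_0}$ with $X_{eg_0e'^{-1}}$. This replaces $P_+$ by $e(P_+)$ and $P_-$ by $\pi e(P_+)$, and for suitable $e$ both miss $K$. So we may assume that $P_+$ misses both $K$ and $K_0:=g_0(K)$.

Write $g_0^{-1}=\tau_k\cdots\tau_1$ as a product of twists, and put $K_j=\tau_j\cdots\tau_1(K_0)$, so that $K_k=K$. We can assume that every $K_j$ misses $P_+$. To see this, take a twist $\tau_\rho$ whose annulus contains $P_+$, with $\rho>0$ at those points. The $K_j$ are closed and contain no arcs, so for an open dense set of $u>0$ the twist $\sigma=\tau_{u\rho}$ satisfies $\sigma(K_j)\cap P_+=\emptyset$ for all $j$. Now replace the factorization by
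\[
g_0^{-1}=\sigma^{-1}(\sigma\tau_k\sigma^{-1})\cdots(\sigma\tau_1\sigma^{-1})\,\sigma .
\]

With $K'=\bigcup_jK_j$, we can apply Proposition \ref{p:twist}(2) to the twists one after another. This gives $g_j\in\tau_jG_{K_{j-1}}$ with $g_k\cdots g_1g_0\in\PP$. The product lies in $g_0^{-1}G_{K_0}g_0=G_K$.
\end{proof}

\section{Planar Reeb flows}\label{s:reeb}

In this section we pass from one disk to the whole manifold.

\begin{proposition}\label{p:reeb}
Let $W\subset M$ be open, and suppose $\Lambda_W$ meets each closed transverse disk in a dust. Then there are $f_n\in C_c^\infty(W)$ tending to zero in $W^{2,r}$ such that $e^{f_n}\lambda$ is planar.
\end{proposition}

Consider a coordinate chart $\{|z|\le3\}\times[-1,1]\subset M$, and call $\{|z|<1\}\times(-1,1)$ its \emph{core}. A Hamiltonian form is \emph{upright} in the chart if its flow there is $\partial_t+V$, with $V$ horizontal and $|V|<\frac12$.

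\begin{lemma}\label{l:chart}
Let $\mu_0$ and $\mu_1$ be upright in a chart, and equal outside a compact subset of its core. Suppose $\mu_0$ is planar, and let $X$ be the flow of $\mu_1$. Then each slice $\{t=t_0\}$ contains a disk $D$ for which there are $g_n\to1$ in $G$ with $X_{g_n}$ planar.
\end{lemma}

\begin{proof}
The orbits of $X$ starting in $\{|z|\le2\}\times\{-1\}$ sweep out a flow box. It contains the core, and its lateral boundary misses the closure of the core. The orbits of $\mu_0$ also cross this box from bottom to top. The two holonomies preserve area, and agree near the lateral boundary. Let $D$ be the slice of the box at $t_0$. Then the flow of $\mu_0$ is diffeomorphic to $X_g$ for some $g\in G$, and Theorem \ref{t:disk} applies.
\end{proof}

Let $\EE$ denote either the space of all Hamiltonian forms, or the space of contact forms $e^f\lambda$. Say that $\mu\in\EE$ is \emph{$W$-approximable in $\EE$} if it is a $W^{2,r}$-limit of planar forms in $\EE$, each of which equals $\mu$ outside a compact subset of $W$.

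\begin{lemma}\label{l:propagate}
Let $\mu\in\EE$, let $W$ be open, and let $Z\subset M$ be a compact set such that the $\mu$-orbit of each point of $Z$ meets $W$. Then $\mu$ has a $C^1$-neighborhood $\mathcal V\subset\EE$ with the following property. If $\mu',\mu''\in\mathcal V$ agree outside $Z$, and $\mu'$ is $W$-approximable in $\EE$, then so is $\mu''$.
\end{lemma}

\begin{proof}
Each point of $Z$ lies on an embedded orbit segment which meets $W$. Thickening these segments, we cover $Z$ by the cores of finitely many charts in which the flow of $\mu$ is $\partial_t$, each having a slice contained in $W$. Let $\chi_i\ge0$ be supported in the cores, with $\sum\chi_i\le1$ and equality on $Z$. Put
\[
\mu_j=\mu'+(\chi_1+\dots+\chi_j)(\mu''-\mu').
\]
If $\mathcal V$ is small, all $\mu_j$ lie in $\EE$ and are upright in all the charts.

Suppose $\mu_j+\gamma\in\EE$ is planar, with $\gamma$ small and compactly supported in $W$. Apply Lemma \ref{l:chart} to $\mu_j+\gamma$ and $\mu_{j+1}+\gamma$, using a slice in $W$, and then apply Lemma \ref{l:realize}. We obtain a planar form $\mu_{j+1}+\gamma+\gamma'\in\EE$, with $\gamma'$ arbitrarily small and compactly supported in $W$. By induction every $\mu_j$ is $W$-approximable, and the last one is $\mu''$.
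\end{proof}

\begin{lemma}\label{l:path}
Let $W$ be any open set. Suppose $\lambda$ is joined to a planar form by a path of Hamiltonian forms, all equal to $\lambda$ on a fixed neighborhood of $\Lambda_W$. Then the conclusion of Proposition \ref{p:reeb} holds for $W$.
\end{lemma}

\begin{proof}
Choose an open set $W_1$ with $\overline W_1\cap\Lambda_W=\emptyset$, such that the path is constant outside a compact subset of $W_1$. By Lemma \ref{l:propagate}, being $W_1$-approximable is a locally constant property along any such path. Hence $\lambda$ is $W_1$-approximable among Hamiltonian forms.

A sufficiently close approximation is joined to $\lambda$ by a segment of contact forms. By Gray's theorem it is diffeomorphic to a form $e^f\lambda$ with $f\in C_c^\infty(W_1)$, which is therefore planar. We need no estimate on $f$. Applying the same argument to the path $e^{uf}\lambda$, $u\in[0,1]$, shows that $\lambda$ is $W_1$-approximable among its positive multiples.

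Finally, apply Lemma \ref{l:propagate} in that space to $\mu=\mu''=\lambda$, the open set $W$ and $Z=\overline W_1$. For $\mu'$ take one of the planar forms just obtained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reeb}]
There are finitely many disjoint transverse disks $D_i$ whose interiors meet all orbits. To find them, cover $M$ by flow boxes, cover their bases by small disks, and slide these along the flow until they are disjoint. Thicken the $D_i$ to disjoint flow boxes. Let $W_0$ be an open set meeting all orbits, with closure in the interiors of these boxes.

Since $\Lambda_{W_0}$ is empty, Lemmas \ref{l:model} and \ref{l:path} give a planar form $e^f\lambda$ with $f$ supported in $W_0$ and $C^1$-small. Up to diffeomorphism, its flow is obtained from that of $\lambda$ by inserting an area preserving map at each $D_i$. Apply Theorem \ref{t:disk} to one disk after another, with $K=\Lambda_W\cap D_i$. This replaces the inserted maps by maps generated by Hamiltonians $H_i$ which vanish near $\Lambda_W$, and the flow remains planar. The path $\lambda+u\sum H_i\,dt$, $u\in[0,1]$, now satisfies the hypothesis of Lemma \ref{l:path} for $W$.
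\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $W$ be as in the definition of admissibility, and choose an open set $U_1$ with $\overline W\subset U_1$ and $\overline U_1\subset U$. By Proposition \ref{p:reeb} there is a planar form $\lambda'=e^f\lambda$, with $f\in C_c^\infty(W)$ as small as we like. Let $(L,\theta)$ be normalized. The binding is nonempty by Stokes' theorem. Each of its components meets $\overline W$, since otherwise a whole invariant solid torus around that component would lie in $\Lambda_W$.

\subsection{Adjusting the binding}
We make two further small perturbations, and continue to write $\lambda'$ and $(L,\theta)$ for the results.

At each component of $L$ we have $m\ne0$, so there is an irrational $\alpha'$ with $0<k+m\alpha'<1$. Take a small transverse disk in $U_1$. The return map generates a group with compact closure, so by the equivariant Darboux theorem it is a rotation in some Darboux coordinate $z$. Use the corresponding tubular coordinates, and insert the map which rotates the circle of radius $|z|$ by $(\alpha'-\alpha)\chi(|z|/d)$ turns. Here $\chi$ is a cutoff with values in $[0,1]$ which equals $1$ near $0$. The new flow is diffeomorphic to
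\[
\partial_t+\big(\alpha+(\alpha'-\alpha)\chi(|z|/d)\big)\partial_\phi,
\]
along which $kt+m\phi$ still increases. The inserted map tends to $1$ as $d\to0$. By Lemma \ref{l:realize}, after a small conformal change in $U_1$ we may therefore assume that at every component
\begin{equation}\label{e:rotation}
\alpha\notin\Q,\qquad 0<k+m\alpha<1.
\end{equation}
This condition is independent of the tubular coordinates, because $k+m\alpha$ is the average increase of $\theta$ per turn along nearby orbits.

We can choose the coordinates to fit the contact form. Take a Darboux coordinate $\zeta$ on a transverse disk in which the return map is a rotation. Move the disk along the flow so that $\lambda'$ restricts to the rotation invariant primitive $\frac12|\zeta|^2d\arg\zeta$. The return map preserves this primitive, so the return time is a constant $T$. Let $Tt$ be the Reeb time, and put $z=e^{2\pi i\alpha t}\zeta$. Then
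\begin{equation}\label{e:tube}
\lambda'=T\,dt+\varrho\,(d\phi-\alpha\,dt),\qquad\varrho=\pi|z|^2.
\end{equation}
Normalize $\theta$ in these coordinates. Let $\mathcal N$ be a union of closed invariant tubes on which \eqref{e:normal} and \eqref{e:tube} hold. The only closed orbits in $\mathcal N$ are the covers of the components of $L$. They are nondegenerate and elliptic, hence odd.

By \cite[Appendix A]{ABW}, a generic $C^\infty$-small conformal factor which equals $1$ outside a given open set makes all closed orbits through that set nondegenerate. Apply this to $U_1\setminus\mathcal N$. Any other closed orbit lies in $\mathcal N$ or is an unperturbed orbit in $\Lambda_W$. So $\lambda'$ is now nondegenerate. By compactness of $M\setminus\Int\mathcal N$, we still have $d\theta(X_{\lambda'})>0$. This $\lambda'$ is the form promised in Theorem \ref{t:main}, and it remains to construct the foliations.

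\subsection{A holomorphic page}
We need the following fact about surfaces, which is proved in Appendix \ref{a:page}.

\begin{lemma}\label{l:stein}
Let $S_0$ be a compact connected surface of genus zero. Let $\eta$ be a $1$-form such that $d\eta$ is an area form, and such that the vector field $V$ defined by $i_Vd\eta=\eta$ is transverse to $\partial S_0$. Then there are an arbitrarily $C^0$-small function $g\in C_c^\infty(\Int S_0)$, a complex structure $j$ compatible with $d\eta$, and a function $a$ locally constant on $\partial S_0$, such that $(\eta+dg)\circ j=da$.
\end{lemma}

\begin{lemma}\label{l:page}
For some $J_0\in\J(M,\lambda')$ there is a nicely embedded curve $C_0$ of genus zero with $C_0*C_0=0$ and $\ind(C_0)=2$, whose projection agrees near $L$ with $S=\theta^{-1}(0)$.
\end{lemma}

\begin{proof}
Fix a component of $L$, and put
\[
n=\frac{|m|}{\gcd(k,m)},\qquad w=-\frac{nk}{m},\qquad \epsilon=n\alpha-w=\frac{n}{m}(k+m\alpha).
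\]
By \eqref{e:rotation} we have $0<|\epsilon|<1$. Each end of $S$ at this component can be parametrized by $(s,\sigma)\in\R\times\R/\Z$ with $\epsilon s\ge0$, through
\[
t=t_0+n\sigma,\qquad\phi=\phi_0+w\sigma,\qquad\varrho=\varrho_0e^{-4\pi\epsilon s}.
\]
By \eqref{e:tube}, $\eta=\lambda'|_S$ equals $F(s)\,d\sigma$ on this end, where $F=nT-\epsilon\varrho$. For small $\varrho_0$ we have $F>0$ and $F'>0$. The local coordinate $\zeta=e^{-2\pi i\alpha t}z$ is constant along orbits and well defined up to rotations. It therefore defines a compatible complex structure $J_0$ on $\xi\cong TM/\R X_{\lambda'}$ near $L$. On the end, $\zeta$ is a constant multiple of $e^{-2\pi\epsilon(s+i\sigma)}$, so it is holomorphic in $s+i\sigma$.

Apply Lemma \ref{l:stein} to the complement $S_0$ of the open ends. Move $S$ along the Reeb flow for time $g$. Since $g$ is $C^0$-small, the result is still embedded and transverse to the flow, and $\eta$ is replaced by $\eta+dg$. Along $\partial S_0$ we have $\partial_sa>0$. Extend $a$ over the ends with $\partial_sa>0$, so that $da=F\,ds$ outside a compact set. The equation $\eta\circ j=da$ then extends $j$, and outside a compact set $s+i\sigma$ is a holomorphic coordinate.

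Transport $j$ to $\xi|_S$ by the projection $TS\to\xi$ along the Reeb field. The result is compatible with $d\lambda'$ and agrees with $J_0$ near $L$. So it extends to some $J_0\in\J(M,\lambda')$. The map $S\to\R\times M$ given by $a$ and the inclusion is now a nicely embedded $\tilde J_0$-holomorphic curve $C_0$ of finite energy.

Each end covers its orbit $n$ times, has the sign of $\epsilon$, and has winding number $w$ in the coordinate trivialization. The Conley--Zehnder index of that cover is $2\lfloor n\alpha\rfloor+1$. Since $0<|n\alpha-w|<1$, we have $w=\lfloor n\alpha\rfloor$ at the positive ends and $w=\lfloor n\alpha\rfloor+1$ at the negative ends. So all windings are extremal, and (C1) applies.
\end{proof}

\subsection{Filling out the foliation}
For $J\in\J(M,\lambda')$, let $\M_J$ be the space of simple $\tilde J$-holomorphic curves relatively homotopic to $C_0$, modulo translation. These curves have index $2$, have the same energy as $C_0$, and have all products $*$ equal to zero.

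\begin{lemma}\label{l:compact}
If $J_k\to J$ and $C_k\in\M_{J_k}$, then a subsequence of the $C_k$ converges to an element of $\M_J$.
\end{lemma}

\begin{proof}
Every component of $L$ is an asymptotic limit of $C_k$. By (C2), the projection of $C_k$ misses $L$ and has the same winding numbers as $C_0$. So $d\theta$ has integral zero on a small loop around each puncture. As the genus is zero, $d\theta$ has integral zero on every loop in $C_k$.

Suppose the limit in (C3) has an even breaking orbit $\gamma$. Then $\gamma$ is not a cover of a component of $L$, so $\int_\gamma d\theta>0$. But $\gamma$ is a uniform limit of projections of loops in the $C_k$, which is a contradiction. The limit is therefore a single nicely embedded curve, and it belongs to $\M_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The set of $J$ with $\M_J\neq\emptyset$ contains $J_0$. It is closed by Lemma \ref{l:compact}. It is open by the implicit function theorem, since the curves are regular by (C2). Hence it is all of $\J(M,\lambda')$.

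Fix $J$. The projections of the curves in $\M_J$ fill a nonempty subset of $M\setminus L$. This subset is open by (C2), and closed in $M\setminus L$ by Lemma \ref{l:compact}. Since $M\setminus L$ is connected, it is all of $M\setminus L$. Now (C4) gives a stable finite energy foliation.
\end{proof}

\subsection{Connected sums and sharpness}

\begin{lemma}\label{l:anosov}
If $M$ is connected and the Reeb flow is Anosov, every nonempty open set is admissible.
\end{lemma}

\begin{proof}
Let $W$ be nonempty and open. All closed orbits are hyperbolic. A volume preserving Anosov flow is ergodic, so $\Lambda_W$ has measure zero. Suppose $\Lambda_W$ meets a transverse disk in a set containing a nontrivial continuum. In a small product chart for the weak stable and unstable foliations, this set then projects onto a set containing an interval in one of the two factors. So an open set of points is forward asymptotic to $\Lambda_W$, or an open set is backward asymptotic to it. Almost every point has dense forward and backward orbits, so $\Lambda_W=M$, which is absurd.
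\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sum}]
For (1), apply Theorem \ref{t:main} with $U=M'$. For a constant $c>0$, the map $(a,x)\mapsto(ca,x)$ takes a stable foliation for $(\lambda',J')$ to one for $(c\lambda',J')$, and multiplies the energy by $c$.

For (2), let $W$ witness the admissibility of $\mathcal O$. Enlarging $W$ only shrinks $\Lambda_W$, so we may assume $p,q\in W$. Form the connected sum with a contact form which equals $\lambda$ outside a compact subset of $W$, as in \cite[Section 5]{FS}. The orbits which miss the surgered copy of $W$ are exactly those of $\Lambda_W$. Hence the surgered copy of $\mathcal O$ is admissible, and Theorem \ref{t:main} applies. The last sentence follows from Lemma \ref{l:anosov}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
The geodesic flow is Anosov with orientable stable and unstable line bundles. A $C^2$-close contact form has a $C^1$-close Reeb field, which has the same properties. All its closed orbits are therefore even. On the other hand, a stable finite energy foliation contains a leaf of index $2$, and all punctures of such a leaf are odd \cite[Lemma 4.3 and Theorem 4.2]{FS}.
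\end{proof}

\begin{remark}\label{r:torus}
Proposition \ref{p:reeb} needs some hypothesis on $\Lambda_W$. For a planar Reeb flow, $H_1(M\setminus L;\Q)$ is spanned by the ends of a page together with a meridian of $L$. So $H_1(M;\Q)$ is spanned by the components of $L$. Now take $\cos(2\pi z)\,dx+\sin(2\pi z)\,dy$ on $T^3$, and make it nondegenerate by a conformal factor which equals $1$ to first order along an invariant torus $\{z=z_0\}$ of irrational slope. This torus contains no closed orbit and is not homologous to zero. Hence no contact form which agrees with this one near the torus is planar.
\end{remark}

\appendix
\section{Additional details for Sections \ref{s:disk} and \ref{s:proof}}\label{a:details}

\subsection{Proof of Lemma \ref{l:small}}\label{a:small}
We begin with an estimate in the plane, with coordinates $z=(x,y)$.

\begin{lemma}\label{l:segment}
Let $0<\ell\le1$, and let $F_\delta(x,y,t)$ be a $C^\infty$-bounded family of Hamiltonians supported in a fixed compact subset of $\{|x|\le\ell\}$. For small $\delta$, the time-one map $g_\delta$ of $\delta F_\delta(x,y/\delta,t)$ is generated by a Hamiltonian $H$ supported in $\{|z|\le3\ell\}\times(0,1)$, with $\|H\|^r_{W^{2,r}}\le C\ell^2$. The constant $C$ depends only on $r$.
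\end{lemma}

\begin{proof}
After rescaling $\delta$ and reparametrizing time, $F_\delta$ is supported where $|y|\le1$ and $0<t<1$. Fix an integer $N\ge3r/2$, and a nondecreasing function $\beta$ which is $0$ near $0$ and $1$ near $1$. Put $d_1=\sqrt{\ell\delta}$, and define
\[
u(t)=1-\big(1-(d_1/\ell)^{1/N}\big)\beta(t),\qquad d(t)=\ell\,u(t)^N.
\]
Thus $d$ decreases from $\ell$ to $d_1$, and the derivatives of $u$ are bounded independently of $\ell$ and $\delta$. Let $F^0$ be supported in $\{|z|<3\}$ and equal to $xy$ for $|z|\le2$. Put
\[
H^0(z,t)=N\,\frac{\dot u}{u}\,d^2F^0(z/d).
\]
Its derivatives of order at most two are bounded by $Cu^{-3}$. At time $t$ its support has area at most $9\pi\ell^2u^{2N}$. Since $2N\geq3r$, we get $\|H^0\|_{W^{2,r}}^r\le C\ell^2$.

For $|z|\le2d$ we have $H^0=(\dot d/d)\,xy$. So on the rectangle $[-\ell,\ell]\times[-\delta,\delta]$ the flow of $H^0$ is $(x,y)\mapsto(xd/\ell,\,y\ell/d)$; the image stays in $[-d,d]^2$ because $\delta\ell=d_1^2\le d^2$. Let $\psi$ be the time-one map of $H^0$. Then $\psi g_\delta\psi^{-1}$ is generated by
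\[
\ell^{-1}d_1^2\,F_\delta(\ell x/d_1,\,y/d_1,\,t).
\]
As $\delta\to0$ these functions stay $C^2$-bounded, and their supports have area at most $4d_1^2$. So they tend to zero in $W^{2,r}$. Concatenating the isotopies for $\psi$, $\psi g_\delta\psi^{-1}$ and $\psi^{-1}$ gives $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
A change of coordinates affects the norms only by a fixed factor, so we compute in Darboux charts.

(1) Let $B$ be a Euclidean disk of radius $\ell$. Given two points of $B$, choose Euclidean coordinates in which they lie on the $x$-axis. Let $\zeta$ have compact support, with $\zeta(y)=y$ near $0$. For suitable $v$, the Hamiltonian $\delta v(x)\zeta(y/\delta)$ carries the first point to the second, and it is supported in $B$ for small $\delta$. By Lemma \ref{l:segment}, its time-one map has norm at most $C\ell^{2/r}$.

It remains to realize a germ $\varphi$ which fixes a point, say $0$. The path $\varphi(uz)/u$ joins $\varphi$ to its linear part, which is joined to the identity in $SL_2(\R)$. So $\varphi$ is generated near $0$ by a Hamiltonian which is $O(|z|^2)$. Cutting it off at a small scale gives a $C^2$-bounded Hamiltonian with arbitrarily small support, whose time-one map has the same germ.

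(2) Let $\ell$ be small. Choose cut points on $S$, with consecutive points between $10\ell$ and $20\ell$ apart. Let $\chi(x)$ equal $1$ within $3\ell$ of the cut points, and be supported within $4\ell$ of them. Let $g_t$ and $g'_t$ be the flows of $F_\delta$ and $\chi F_\delta$. By the assumption on $F_\delta$, they agree at points whose $x$-coordinate is within $\ell$ of a cut point. The isotopy $(g'_t)^{-1}g_t$ is generated by $((1-\chi)F_\delta)\circ g'_t$, which vanishes at those points.

Thus $g_1$ is a product of two maps, each of which is a product of $O(1/\ell)$ maps with Hamiltonians supported in disjoint strips of width at most $20\ell$. These Hamiltonians are $C^\infty$-bounded in $\delta$, and the decomposition commutes with rescaling $y$. Apply Lemma \ref{l:segment} to each piece. The disks which appear can be sorted into a bounded number of families of disjoint disks. Within a family we add the Hamiltonians, and the $r$-th powers of their norms add. For small $\delta$, the norm of the rescaled map is therefore at most $C(\ell^{-1}\ell^2)^{1/r}$, with $C$ independent of $\ell$ and of $F_\delta$. This tends to zero with $\ell$.
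\end{proof}

\subsection{Proof of Lemma \ref{l:stein}}\label{a:page}
The argument uses familiar modifications of characteristic foliations; compare \cite{Gi}. Adding $dg$ to $\eta$ adds the Hamiltonian vector field of $g$ to $V$. The divergence of $V$ with respect to $d\eta$ is always $1$, so every closed orbit of $V$ is hyperbolic and repelling.

For a generic $C^\infty$-small $g$, the zeros of $V$ are hyperbolic with distinct eigenvalues, and there are no saddle connections. The usual transversality argument applies within this class of perturbations, for two reasons. The $2$-jet of $g$ at a point is arbitrary. In a flow box where $\eta=e^x\,dy$, a small $g$ displaces an orbit to first order by $-\int ge^{-x}dx$, which is also arbitrary. By the Poincar\'e--Bendixson theorem, $V$ is now Morse--Smale.

Next we remove the finitely many closed orbits. Near one of period $T$, choose Darboux coordinates with $x\in\R/T\Z$ such that the orbit is $\{y=0\}$ and $V=\partial_x$ along it. The $\partial_y$-component of $V$ is then $y+O(y^2)$. Take
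\[
g=u(x)\,y\,\chi(y/\delta),\qquad u(x)=-1+c\sin(2\pi x/T),
\]
where $\chi$ is a cutoff with values in $[0,1]$ which equals $1$ near $0$, and $c>0$ is so small that $|u'|<\frac12$. Then $g=O(\delta)$. The new $\partial_y$-component is $y(1-u'\chi)+O(y^2)$, so the circle $y=0$ remains repelling. On this circle the new field is $c\sin(2\pi x/T)\,\partial_x$. The closed orbit has thus been replaced by a source and a saddle, each with distinct eigenvalues $u'$ and $1-u'$.

The field points out of a thin annulus about each such circle. It is Morse--Smale without closed orbits on each annulus and on the complement of the annuli. So a further small perturbation removes any new saddle connections without creating closed orbits.

In Darboux coordinates near a zero, $\eta=\frac12(x\,dy-y\,dx)+dQ$ with $Q=O(|z|^2)$. Cutting off the cubic remainder of $Q$ changes $V$ by a $C^1$-small amount, so we may assume that $Q$ is quadratic. It is nondegenerate because the eigenvalues are distinct. After a linear symplectic change of coordinates, $Q=cxy$ or $Q=c|z|^2$. In the second case, replace $Q$ in a tiny disk by a radial function which is constant near $0$. This leaves the radial component of $V$ unchanged, so the disk remains a repelling neighborhood of a single source. Now $V$ is the Euclidean gradient of a quadratic function near each zero.

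Smale \cite[Theorem B]{Sm61} shows that a Morse--Smale field without closed orbits, which is transverse to the boundary and a gradient near each zero, admits a function $a$ with the following properties: $da(V)>0$ away from the zeros, $a$ is locally constant on the boundary, and near each zero $a$ equals the given potential plus a constant. Away from the zeros we have $da\wedge\eta=da(V)\,d\eta>0$. So there the equation $\eta\circ j=da$ defines a unique complex structure compatible with $d\eta$. Near a zero, $\eta=a_x\,dy-a_y\,dx$, so $j$ is the standard structure and extends smoothly. \qed

\end{document}
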